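\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GT}{\mathbb{GT}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\ka}{\varkappa}
\newcommand{\la}{\lambda}
\newcommand{\q}{{}_{q}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Cont}{\mathfrak{C}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Trapezoidal Gelfand--Tsetlin schemes]{Trapezoidal Gelfand--Tsetlin Schemes:\\ A Short Proof of the Borodin--Olshanski--Petrov Formula, and of its $q$-analogue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodin and Olshanski expressed the relative dimension between levels $K$ and $N$ of the Gelfand--Tsetlin graph as a $K\times K$ determinant, and deduced from this the Edrei--Voiculescu theorem. Petrov found a second proof, wrote the matrix elements as single contour integrals, and obtained $q$-analogues.

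We give a short self-contained proof of the formula. Its main step replaces an arbitrary top row by the zero signature, below which there is only one scheme. The replacement is carried out by a unitriangular operator on polynomials, so no normalizing constant has to be computed. The rest is a telescoping sum and a sum of residues. The same method gives Petrov's $q$-analogues.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We first state the formula for the number of trapezoidal Gelfand--Tsetlin schemes, then compare our argument with the earlier ones, and finally state the $q$-analogue. The theorems of this note are known. Our contribution is their proof.

\subsection{Signatures and schemes}

Let $\GT_N$ be the set of \emph{signatures} $\nu=(\nu_1\ge\ldots\ge\nu_N)\in\Z^N$, with $\GT_0=\{\varnothing\}$. Put $|\nu|:=\nu_1+\ldots+\nu_N$. The zero signature of any length is denoted by $\zero$. For $\mu\in\GT_{N-1}$ and $\nu\in\GT_N$ we write $\mu\prec\nu$ if $\nu_{r+1}\le\mu_r\le\nu_r$ for $r=1,\ldots,N-1$. Such pairs are the edges of the \emph{Gelfand--Tsetlin graph}.

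Given $0\le K<N$, $\ka\in\GT_K$ and $\nu\in\GT_N$, let $\Dim_{K,N}(\ka,\nu)$ be the number of chains
\begin{equation}\label{scheme}
\ka=\nu^{(K)}\prec\nu^{(K+1)}\prec\ldots\prec\nu^{(N)}=\nu,
\end{equation}
which are called \emph{trapezoidal Gelfand--Tsetlin schemes}. The number of triangular schemes is $\Dim_N\nu:=\Dim_{0,N}(\varnothing,\nu)$. Throughout the note,
\[
M:=N-K,\qquad x_r:=\nu_r-r\quad(1\le r\le N),\qquad y_j:=\ka_j-j\quad(1\le j\le K).
\]

\subsection{The determinantal formula}

Write $(z)_m:=z(z+1)\ldots(z+m-1)$, with $(z)_0:=1$, and set
\[
H^*(z;\nu):=\prod_{r=1}^N\frac{z+r}{z-x_r}.
\]

\begin{theorem}[{\cite[Prop.~6.2]{BO}, in the form of \cite[Thm.~1.2]{P}}]\label{thm:main}
Let $1\le K<N$, $\ka\in\GT_K$ and $\nu\in\GT_N$. Then
\begin{equation}\label{main}
\frac{\Dim_{K,N}(\ka,\nu)}{\Dim_N\nu}=\det[A_i(\ka_j-j)]_{i,j=1}^K,
\end{equation}
where
\begin{equation}\label{A}
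A_i(y):=\frac{N-K}{2\pi\i}\oint_{\Cont(y)}\frac{(z-y+1)_{N-K-1}}{(z+i)_{N-K+1}}\,H^*(z;\nu)\,dz.
\end{equation}
The contour $\Cont(y)$ is simple and positively oriented. It surrounds the points $x_r\ge y$ and leaves the points $x_r<y$ outside.
\end{theorem}

The size of the determinant does not depend on $N$. This makes \eqref{main} suitable for the limit $N\to\infty$, through which Borodin and Olshanski \cite{BO} reproved the Edrei--Voiculescu description of the boundary of the graph.

\subsection{Earlier proofs and the present one}

In \cite{BO} the formula is extracted from a Cauchy-type identity, whose derivation uses dual Schur functions. The authors ask there for a simpler proof. One starting point they suggest is a closed expression for the numerator of \eqref{main} \cite[\S1.4 and Remark~3.2]{BO}.

The closest work to ours is Petrov's proof \cite[\S4]{P}. It writes the ratio in \eqref{main} as a sum of products of determinants with virtual particles, and applies the Cauchy--Binet formula repeatedly, together with a vanishing property of the inverse Vandermonde matrix. This produces a determinant of double contour integrals. A change of polynomial basis, whose determinant is evaluated separately, then leads to \eqref{A}.

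Olshanski \cite[\S3]{O16} derived a $q$-version from a formula for the moments of the links, the Cauchy identity and an inversion integral. The continuous analogue, which involves B-splines, is treated in \cite{O13} and \cite{F}. Gorin and Panova \cite{GP} gave determinantal formulas for the corresponding generating functions, that is, for normalized Schur polynomials.

Our proof rests on one observation. The function $H^*(z;\nu)$ equals $1$ at infinity, so multiplying a polynomial by it and keeping the polynomial part is a unitriangular operation. This operation turns the count of schemes with top row $\nu$, divided by $\Dim_N\nu$, into a count with top row $\zero$ (Lemma~\ref{lem:reduction}). The latter has a single term, and that term is the right-hand side of \eqref{main}. We need no symmetric functions, no Cauchy--Binet summation, no explicit inverse matrix and no determinant evaluation, not even the product formula for $\Dim_N\nu$.

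We have not found this reduction in the literature. The other ingredients are standard. The telescoping in Lemma~\ref{lem:telescope} is classical, and its continuous form appears, for example, in the proof of \cite[Prop.~3.1]{O13}. Its consequence \eqref{numerator} is a form of the Jacobi--Trudi identity. Interpolation at the points $x_r$ is what underlies the inverse Vandermonde matrix in \cite{P}.

\subsection{$q$-generalization}

Fix $0<q<1$. Give the scheme \eqref{scheme} the weight $q^{|\nu^{(K)}|+\ldots+|\nu^{(N-1)}|}$, let $\q\Dim_{K,N}(\ka,\nu)$ be the sum of these weights, and put $\q\Dim_N\nu:=\q\Dim_{0,N}(\varnothing,\nu)$. These are the dimensions in Gorin's $q$-Gelfand--Tsetlin graph \cite{G}. Write $(a;q)_m:=\prod_{k=0}^{m-1}(1-aq^k)$ and
\[
\q H^*(z;\nu):=\prod_{r=1}^N\frac{z-q^{-r}}{z-q^{x_r}}.
\]

\begin{theorem}[{\cite[Thm.~1.5]{P}}]\label{thm:q}
Let $1\le K<N$, $\ka\in\GT_K$ and $\nu\in\GT_N$. Then
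\[
\frac{\q\Dim_{K,N}(\ka,\nu)}{\q\Dim_N\nu}
=(-1)^{KM}q^{M|\ka|-KM(N+2)/2}\det[\q A_i(\ka_j-j)]_{i,j=1}^K,
\]
where
\[
\q A_i(y):=\frac{1-q^M}{2\pi\i}\oint_{\q\Cont(y)}
\frac{(zq^{1-y};q)_{M-1}}{\prod_{r=i}^{M+i}(z-q^{-r})}\,\q H^*(z;\nu)\,dz.
\]
The positively oriented simple contour $\q\Cont(y)$ surrounds exactly those points $q^{x_r}$ for which $x_r\ge y$.
\end{theorem}

\subsection{Organization of the paper}

Theorem~\ref{thm:main} is proved in \S\S\ref{sub:telescope}--\ref{sub:proof}. In \S\ref{sub:BO} we match it with the original form of the formula in \cite{BO}. In \S\ref{sec:q} we prove Petrov's formula for general $q$-specializations of skew Schur polynomials (Theorem~\ref{thm:general}), and then Theorem~\ref{thm:q}.

\section{Counting trapezoidal schemes\\ (proof of Theorem \ref{thm:main})}\label{sec:proof}

\subsection{Telescoping}\label{sub:telescope}

For $\la\in\GT_n$ and functions $g_1,\ldots,g_n\colon\Z\to\C$, write
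\[
[g_1,\ldots,g_n]_\la:=\det[g_j(\la_i-i)]_{i,j=1}^n,
\]
the empty determinant being $1$. Let $\nabla g(x):=g(x)-g(x-1)$. The polynomials $b_m(z):=(z+1)_m/m!$ satisfy $\deg b_m=m$, $b_0=1$ and $\nabla b_m=b_{m-1}$ for $m\ge1$. Define
\[
D_\nu(g_1,\ldots,g_K):=[g_1,\ldots,g_K,b_{M-1},\ldots,b_0]_\nu.
\]

\begin{lemma}\label{lem:telescope}
For $0\le K<N$ and any functions $g_1,\ldots,g_K$,
\begin{equation}\label{telescope}
D_\nu(g_1,\ldots,g_K)=\sum_{\la\in\GT_K}\Dim_{K,N}(\la,\nu)\,[\nabla^Mg_1,\ldots,\nabla^Mg_K]_\la.
\end{equation}
\end{lemma}

\begin{proof}
In the determinant $[g_1,\ldots,g_{N-1},1]_\nu$, subtract row $r+1$ from row $r$ for $r=1,\ldots,N-1$, and expand along the last column. What remains is the determinant of order $N-1$ with entries
\[
g_j(x_r)-g_j(x_{r+1})=\sum_{x_{r+1}<m\le x_r}\nabla g_j(m).
\]
The conditions $x_{r+1}<\mu_r-r\le x_r$ say exactly that $\mu\prec\nu$. So linearity in each row gives
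\[
[g_1,\ldots,g_{N-1},1]_\nu=\sum_{\mu\prec\nu}[\nabla g_1,\ldots,\nabla g_{N-1}]_\mu.
\]
Apply this identity $M$ times, using $\nabla b_m=b_{m-1}$.
\end{proof}

We use three special cases of \eqref{telescope}. Taking $K=0$ gives
\begin{equation}\label{denominator}
[b_{N-1},\ldots,b_0]_\nu=\Dim_N\nu.
\end{equation}
The only scheme with top row $\zero$ consists of zeros, so taking $\nu=\zero$ gives
\begin{equation}\label{zero}
D_\zero(g_1,\ldots,g_K)=\det[\nabla^Mg_j(-i)]_{i,j=1}^K.
\end{equation}
Finally, for $y\in\Z$ let
\[
G_y(x):=1_{x\ge y}\,b_{M-1}(x-y)=1_{x\ge y}\,\frac{(x-y+1)_{M-1}}{(M-1)!}.
\]
Since $b_m(-1)=0$ for $m\ge1$, we have $\nabla^{M-1}G_y(x)=1_{x\ge y}$, and hence $\nabla^MG_y(x)=1_{x=y}$. For $g_j=G_{y_j}$ the bracket on the right of \eqref{telescope} is therefore $1_{\la=\ka}$, and
\begin{equation}\label{numerator}
D_\nu(G_{y_1},\ldots,G_{y_K})=\Dim_{K,N}(\ka,\nu).
\end{equation}

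\subsection{Reduction to the zero signature}

For a polynomial $f$, let $Uf$ be the polynomial part of $f(z)H^*(z;\nu)$, so that $Uf-fH^*=O(1/z)$ at infinity. Since $H^*=1+O(1/z)$, the linear operator $U$ preserves degrees and leading coefficients.

\begin{lemma}\label{lem:reduction}
For polynomials $f_1,\ldots,f_K$ of degree less than $N$,
\[
D_\nu(f_1,\ldots,f_K)=\Dim_N\nu\cdot D_\zero(Uf_1,\ldots,Uf_K).
\]
\end{lemma}

\begin{proof}
Both sides are multilinear and alternating in $f_1,\ldots,f_K$. Both vanish if some $f_j$ has degree less than $M$, because then $f_j$ and $Uf_j$ are combinations of $b_{M-1},\ldots,b_0$. It is thus enough to compare them at $(f_1,\ldots,f_K)=(b_{N-1},\ldots,b_M)$. Each $Ub_m$ equals $b_m$ plus a combination of $b_{m-1},\ldots,b_0$, so $U$ can be removed by column operations. The claim becomes
\begin{equation}\label{normalization}
[b_{N-1},\ldots,b_0]_\nu=\Dim_N\nu\cdot[b_{N-1},\ldots,b_0]_\zero,
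\end{equation}
which follows from \eqref{denominator} and $\Dim_N\zero=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

Let $f_y$ be the polynomial of degree less than $N$ which agrees with $G_y$ at $x_1,\ldots,x_N$. The determinant $D_\nu$ involves only the values at these points, so $G_{y_j}$ may be replaced by $f_{y_j}$ in \eqref{numerator}. Lemma~\ref{lem:reduction} and \eqref{zero} now give
\[
\frac{\Dim_{K,N}(\ka,\nu)}{\Dim_N\nu}
=D_\zero(Uf_{y_1},\ldots,Uf_{y_K})
=\det[(\nabla^MUf_{y_j})(-i)]_{i,j=1}^K.
\]

It remains to recognize the entries. From now on, $\oint$ without a subscript is taken over a large positively oriented circle. For any polynomial $F$, summing the residues at $z=x-k$ gives the classical N\"orlund--Rice formula
\begin{equation}\label{rice}
\frac{M!}{2\pi\i}\oint\frac{F(z)\,dz}{(z-x)_{M+1}}
=\sum_{k=0}^M(-1)^k\binom Mk F(x-k)=\nabla^MF(x).
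\end{equation}
Take $F=Uf_y$ and $x=-i$. Replacing $Uf_y$ by $f_yH^*$ changes the integrand by $O(z^{-M-2})$, and so does not change the integral. For $1\le i\le K$ the polynomial $(z+i)_{M+1}$ divides the numerator $(z+1)_N$ of $H^*$. Hence $H^*(z;\nu)/(z+i)_{M+1}$ has only simple poles, all among $x_1,\ldots,x_N$, and
\begin{equation}\label{residues}
\begin{split}
(\nabla^MUf_y)(-i)&=\frac{M!}{2\pi\i}\oint\frac{f_y(z)H^*(z;\nu)}{(z+i)_{M+1}}\,dz\\
&=M\sum_{r\colon x_r\ge y}(x_r-y+1)_{M-1}\Res_{z=x_r}\frac{H^*(z;\nu)}{(z+i)_{M+1}}=A_i(y).
\end{split}
\end{equation}
This proves Theorem~\ref{thm:main}.\qed

\subsection{Comparison with \cite[Prop.~6.2]{BO}}\label{sub:BO}

Borodin and Olshanski state their formula with other matrix elements. For $1\le i\le K$ there is a finite expansion \cite[Prop.~6.1]{BO}
\begin{equation}\label{BOexp}
\frac{H^*(z;\nu)}{(z+i)_{M+1}}=\sum_{x\in\Z}\frac{c_i(x)}{(z-x)_{M+1}},
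\end{equation}
and their determinant is $\det[c_i(y_j)]_{i,j=1}^K$. The equality $c_i(y)=A_i(y)$, established in \cite[\S4.5]{P}, can be read off from the computation above.

Choose a polynomial $F$ which agrees with $G_y$ on an interval of integers containing $x_1,\ldots,x_N$ and the poles of all terms of \eqref{BOexp}. Multiply \eqref{BOexp} by $M!\,F(z)/(2\pi\i)$ and integrate over a large circle. The left-hand side gives $A_i(y)$, as in \eqref{residues}. By \eqref{rice}, the right-hand side gives $\sum_xc_i(x)\nabla^MG_y(x)=c_i(y)$.

\section{$q$-generalizations}\label{sec:q}

\subsection{Telescoping with weights}

For nonzero $u=(u_1,\ldots,u_M)$, the skew Laurent--Schur polynomial is the following sum over the schemes \eqref{scheme}:
\[
s_{\nu/\ka}(u):=\sum\prod_{k=1}^Mu_k^{|\nu^{(K+k)}|-|\nu^{(K+k-1)}|},\qquad s_\nu:=s_{\nu/\varnothing}.
\]
Put $V(u):=\prod_{k<l}(u_k-u_l)$, $\partial_vg(x):=g(x)-vg(x-1)$, and $\partial:=\partial_{u_1}\ldots\partial_{u_M}$. Inside a bracket, $v^{x+N}$ stands for the function $x\mapsto v^{x+N}$.

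\begin{lemma}\label{lem:weighted}
For $0\le K<N$ and any functions $g_1,\ldots,g_K$,
\begin{equation}\label{weighted}
[g_1,\ldots,g_K,u_1^{x+N},\ldots,u_M^{x+N}]_\nu
=V(u)\sum_{\la\in\GT_K}s_{\nu/\la}(u)\,[\partial g_1,\ldots,\partial g_K]_\la.
\end{equation}
\end{lemma}

\begin{proof}
In $[g_1,\ldots,g_{N-1},v^{x+N}]_\nu$, subtract $v^{x_r-x_{r+1}}$ times row $r+1$ from row $r$ for $r=1,\ldots,N-1$. The last column becomes $(0,\ldots,0,v^{\nu_N})$. The other entries of row $r<N$ become $\sum_{x_{r+1}<m\le x_r}v^{x_r-m}\,\partial_vg_j(m)$. As in Lemma~\ref{lem:telescope}, we obtain
\[
[g_1,\ldots,g_{N-1},v^{x+N}]_\nu=\sum_{\mu\prec\nu}v^{|\nu|-|\mu|}\,[\partial_vg_1,\ldots,\partial_vg_{N-1}]_\mu.
\]
Apply this with $v=u_M,\ldots,u_1$ in turn. The factor $V(u)$ comes from the relation $\partial_v\,w^{x+n}=(w-v)\,w^{x+n-1}$.
\end{proof}

Define $h_n(u)$ by $\sum_nh_n(u)w^n=\prod_k(1-u_kw)^{-1}$, with $h_n=0$ for $n<0$. Then $\partial$ sends the function $x\mapsto h_{x-y}(u)$ to $1_{x=y}$. Hence, for $g_j(x)=h_{x-y_j}(u)$, the right-hand side of \eqref{weighted} equals $V(u)s_{\nu/\ka}(u)$.

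For the rest of the note, a polynomial $F(z)$ is regarded as the function $x\mapsto F(q^x)$ on $\Z$. Let $f_y$ now denote the polynomial of degree less than $N$ with
\begin{equation}\label{qinterp}
f_y(q^{x_r})=h_{x_r-y}(u),\qquad r=1,\ldots,N.
\end{equation}
If $u_k=q^{t_k}$ with integers $t_k\ge0$, the previous paragraph gives
\begin{equation}\label{qnumerator}
V(u)\,s_{\nu/\ka}(u)=q^{N(t_1+\ldots+t_M)}\,[f_{y_1},\ldots,f_{y_K},z^{t_1},\ldots,z^{t_M}]_\nu.
\end{equation}
The case $K=0$ of \eqref{weighted} is Weyl's character formula, and in particular $s_\nu$ is symmetric. Use it at $u_k=q^{N-k}$, once for $\nu$ and once for $\zero$. Since $s_\zero=1$, we get
\begin{equation}\label{qdenominator}
[z^{N-1},\ldots,z,1]_\nu=s_\nu(1,q,\ldots,q^{N-1})\cdot[z^{N-1},\ldots,z,1]_\zero.
\end{equation}

\subsection{General $q$-specializations}

Let $1\le K<N$. Split $\{0,\ldots,N-1\}$ into two subsets $\{t_1<\ldots<t_M\}$ and $\{d_1>\ldots>d_K\}$. Take $u_k=q^{t_k}$, and let $\psi_d(y)$ be the coefficient of $z^d$ in the polynomial $f_y$ of \eqref{qinterp}.\footnote{In \cite{P} this coefficient is denoted by $\q\psi^T_{N-d}(y)$ and written through the inverse Vandermonde matrix, whose $r$th column is to be matched with the node $q^{x_r}$.}

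\begin{theorem}[{\cite[Thm.~6.1]{P}}]\label{thm:general}
For all $\ka\in\GT_K$ and $\nu\in\GT_N$,
\[
\frac{s_{\nu/\ka}(q^{t_1},\ldots,q^{t_M})}{s_\nu(1,q,\ldots,q^{N-1})}
=(-q^N)^{t_1+\ldots+t_M}\,\frac{V(q^{-1},\ldots,q^{-N})}{V(q^{t_1},\ldots,q^{t_M})}\,
\det[\psi_{d_i}(y_j)]_{i,j=1}^K.
\]
\end{theorem}

\begin{proof}
Expand each $f_{y_j}$ in monomials. The bracket in \eqref{qnumerator} becomes
\[
\det[\psi_{d_i}(y_j)]_{i,j=1}^K\cdot[z^{d_1},\ldots,z^{d_K},z^{t_1},\ldots,z^{t_M}]_\nu.
\]
In this list of exponents, each $t_k$ is preceded by exactly $t_k$ smaller ones, and each $d_i$ by none. Sorting the exponents in decreasing order thus produces the sign $(-1)^{t_1+\ldots+t_M}$. Now apply \eqref{qdenominator}, noting that $[z^{N-1},\ldots,1]_\zero=V(q^{-1},\ldots,q^{-N})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:q}}

Take $u=(q^{M-1},\ldots,q,1)$. Comparing the weights of a scheme in the two definitions, we find
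\begin{equation}\label{qdims}
\q\Dim_{K,N}(\ka,\nu)=q^{M|\ka|}s_{\nu/\ka}(u),\qquad
\q\Dim_N\nu=s_\nu(1,q,\ldots,q^{N-1}).
\end{equation}
By the $q$-binomial theorem \cite[Ch.~I, \S2, Ex.~3]{Mac},
\[
h_n(u)=\frac{(q^{n+1};q)_{M-1}}{(q;q)_{M-1}},\qquad n\ge0.
\]

\smallskip\noindent\textbf{Step 1.}
Redefine $D_\nu(g_1,\ldots,g_K):=[g_1,\ldots,g_K,z^{M-1},\ldots,1]_\nu$, and let $Uf$ be the polynomial part of $f\cdot\q H^*$. The proof of Lemma~\ref{lem:reduction} used only that $\deg b_m=m$, that $H^*=1+O(1/z)$, and identity \eqref{normalization}. It therefore applies with $z^m$, $\q H^*$ and \eqref{qdenominator} in their place. With $c:=V(u)/(u_1\ldots u_M)^N\ne0$, we get
\begin{align*}
c\,s_{\nu/\ka}(u)=D_\nu(f_{y_1},\ldots,f_{y_K})
&=\q\Dim_N\nu\cdot D_\zero(Uf_{y_1},\ldots,Uf_{y_K})\\
&=\q\Dim_N\nu\cdot c\det[(\partial Uf_{y_j})(-i)]_{i,j=1}^K.
\end{align*}
Here the first equality is \eqref{qnumerator}, and the last is \eqref{weighted} for the top row $\zero$.

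\smallskip\noindent\textbf{Step 2.}
The analogue of \eqref{rice} is
\begin{equation}\label{qrice}
(\partial F)(x)=\frac{q^{Mx}\prod_{k=1}^M(1-q^{-k})}{2\pi\i}\oint\frac{F(z)\,dz}{\prod_{k=0}^M(z-q^{x-k})}.
\end{equation}
Indeed, both sides are linear combinations of $F(q^x),\ldots,F(q^{x-M})$ in which $F(q^x)$ has coefficient $1$, and both vanish when $\deg F<M$. Their difference involves only $M$ values of $F$ and vanishes when $\deg F<M$, so it is zero.

Take $F=Uf_y$ and $x=-i$, and replace $Uf_y$ by $f_y\cdot\q H^*$ as in \S\ref{sub:proof}. The denominator in \eqref{qrice} divides the numerator of $\q H^*$, so only simple poles at the points $q^{x_r}$ remain. At these points $f_y$ is given by \eqref{qinterp}. Since $\prod_{k=1}^M(1-q^{-k})=(-1)^Mq^{-M(M+1)/2}(q;q)_M$, summing the residues yields
\[
(\partial Uf_y)(-i)=(-1)^Mq^{-Mi-M(M+1)/2}\;\q A_i(y).
\]
The product of the prefactors over $i=1,\ldots,K$ is $(-1)^{KM}q^{-KM(N+2)/2}$. Together with Step~1 and \eqref{qdims}, this proves Theorem~\ref{thm:q}.\qed

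\end{document}
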